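\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Field}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\HGrading}{\mathfrak{h}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\SFH}{\mathrm{SFH}}
\newcommand{\HFLa}{\widehat{\mathrm{HFL}}}
\newcommand{\nbd}[1]{\mathrm{nd}(#1)}
\newcommand{\decomp}[1]{\stackrel{#1}{\rightsquigarrow}}

\title{Isolated generators and the Thurston norm}
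\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ozsv\'ath and Szab\'o that link
Floer homology determines the Thurston norm of a link complement. We show
that every taut sutured manifold has a Heegaard diagram with a generator at
which no non-zero, non-negative domain begins or ends. The diagram is built
along Gabai's hierarchy by stabilizing, gluing, and making finger moves.
The generator survives in homology without any count of holomorphic disks.
\end{abstract}

\maketitle

\section{Introduction}

Link Floer homology~\cite{Links} extends the knot Floer homology
of~\cite{Knots} and~\cite{Rasmussen}. To an oriented link
$L=L_1\cup\dots\cup L_\ell$ in $S^3$ it assigns a finite-dimensional
vector space over $\Field=\Z/2\Z$,
$$\HFLa(L)=\bigoplus_{s\in\HH}\HFLa(L,s),$$
where $\HH\subset H_1(S^3-L;\R)$ is a translate of the integral lattice.
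The set of $s$ with a non-zero summand, which we call the {\em support},
is symmetric under $s\mapsto -s$. For $h\in H^1(S^3-L;\R)$, put
$$y(h)=\max_{\{s\,|\,\HFLa(L,s)\neq 0\}}|\langle s,h\rangle|.$$

Let $X=S^3-\nbd{L}$, and let $\mu_i$ be the meridian of $L_i$. For a
compact oriented surface $F$ with components $F_j$, write
$\chi_-(F)=\sum_j\max(0,-\chi(F_j))$. Minimizing $\chi_-$ over the
properly embedded surfaces in an integral homology class gives a function
which extends to a semi-norm $x$ on $H_2(X,\partial X;\R)$, the {\em
Thurston norm}~\cite{Thurston}. A component of $L$ is {\em trivial} if it
bounds a disk missing the other components. Our purpose is to give a
simpler proof of the following result.

\begin{theorem}[Ozsv\'ath--Szab\'o~\cite{OSzNorm}]
\label{thm:Norm}
If $L\subset S^3$ is an oriented link with no trivial components, then for
every $h\in H^1(S^3-L;\R)$,
$$x(\PD[h])+\sum_{i=1}^{\ell}|\langle h,\mu_i\rangle|=2y(h).$$
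\end{theorem}

The proof in~\cite{OSzNorm} passes to a cable of $L$ and applies Ni's
theorem on the genus of links~\cite{NiLinks}. It then compares the cable
with $L$ by an analysis of Heegaard diagrams modelled on
Hedden's~\cite{Hedden}; see also~\cite{NiNorm}. Ni's theorem, like its
predecessor for knots~\cite{GenusBounds}, rests on Gabai's foliations
together with contact and symplectic geometry.

Juh\'asz~\cite{Decomp} found a simpler proof, which uses Gabai's sutured
manifold hierarchies directly. Its main step identifies the sutured Floer
homology of a decomposed manifold with a summand of that of the original
one. This requires comparing two Floer differentials, which Juh\'asz does
by adapting the algorithm of Sarkar and Wang~\cite{SarkarWang} to produce
nice diagrams compatible with the decomposition. Other proofs of this step,
using more holomorphic curve theory, are due to Grigsby and
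Wehrli~\cite{GW} and to Zarev~\cite{Zarev}; see also the
account in~\cite{Lipshitz}.

We show that the comparison is unnecessary. Call a generator of a Heegaard
diagram {\em isolated} if no non-zero domain with non-negative
multiplicities begins or ends at it. Such a generator spans a direct
summand of the Floer complex. The following statement is purely
topological, and so is its proof. Our conventions for sutured manifolds
are given in Section~\ref{sec:Background}.

\begin{theorem}
\label{thm:Isolated}
Every taut sutured manifold has a Heegaard diagram with an isolated
generator.
\end{theorem}

We build the diagram from the bottom of a hierarchy, where there are no
attaching circles at all. To undo a decomposition along a surface $S$, we
make the two copies of $S$ disjoint in the Heegaard surface and identify
them. A domain in the glued diagram need not come from the previous
diagram: there is one integer obstruction for each one-handle of $S$. Two
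finger moves make both this integer and its negative occur as
multiplicities of the domain. For a non-negative domain, then, the
obstruction vanishes.

Like the earlier proofs, ours depends on Gabai's existence theorem for
hierarchies. From Floer theory it uses only the definition and invariance
of the graded groups, their symmetry, and the formula for a split union.
It does not use, or reprove, the decomposition formula.

The framework is that of Juh\'asz. Good surfaces, adapted diagrams, and
the Euler class calculation come from~\cite{Decomp}, and our gluing
reverses his operation of decomposing a diagram; we prove what we need
about them. For Seifert surfaces, diagrams of this kind appear earlier in
work of Ni~\cite{NiSutured}. The finger moves are a variant of the winding
used to achieve admissibility in~\cite{HolDisk} and~\cite{Sutured}.
Alfieri and Tsang~\cite{AT} have found generators which survive for lack
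of disks in diagrams coming from veering branched surfaces. To our
knowledge, Theorem~\ref{thm:Isolated} and the use of finger moves to lift
domains (Lemma~\ref{lemma:Fingers}) are new.

Section~\ref{sec:Background} fixes notation and states the results we
quote. Theorem~\ref{thm:Isolated} is proved in Section~\ref{sec:Isolated},
and Theorem~\ref{thm:Norm} in Section~\ref{sec:Norm}.

\section{Background on sutured manifolds and link Floer homology}
\label{sec:Background}

\subsection{Hierarchies}

For us, a {\em sutured manifold} $(M,\gamma)$ is a compact oriented
three-manifold whose boundary is divided into two surfaces $R_+$ and $R_-$
meeting along $\gamma=\partial R_+=\partial R_-$. We require that $M$,
$R_+$, and $R_-$ have no closed components. This is Gabai's
notion~\cite{Gabai}, with no toral sutures and with the annular sutures
shrunk to their cores. We co-orient $R_+$ outward and $R_-$ inward. The
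manifold is {\em taut} if $M$ is irreducible and $R_+\sqcup R_-$ is
incompressible and minimizes $\chi_-$ in its class in
$H_2(M,\nbd{\gamma})$.

Let $S\subset M$ be a properly embedded oriented surface with $\partial S$
transverse to $\gamma$. Cutting along $S$ gives a manifold $M'$ whose
boundary contains two copies of $S$. The co-orientation points out of $M'$
along one copy, $S_+$, and into $M'$ along the other, $S_-$. Let $R'_\pm$
be the union of $S_\pm$ with the pieces of $R_\pm$. This defines the {\em
decomposition} $(M,\gamma)\decomp{S}(M',\gamma')$.

We call $S$ {\em good} if it has no closed components and every component
of $\partial S$ meets $\gamma$. In that case $R'_\pm$ again have no closed
components. The points of $\partial S\cap\gamma$ are the {\em vertices} of
$S$. They divide $\partial S$ into {\em edges}, which belong alternately to
$$A=\partial S\cap R_+\qquad\text{and}\qquad B=\partial S\cap R_-.$$
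Write $A_\pm,B_\pm$ for the copies of these sets in $S_\pm$. Then
\begin{equation}
\label{eq:OnSuture}
S_+\cap\gamma'=B_+\qquad\text{and}\qquad S_-\cap\gamma'=A_-.
\end{equation}
Each component of a good surface meets both $A$ and $B$. Hence $S$ can be
built from a collar of $B$ by attaching only one-handles, and likewise
from a collar of $A$.

\begin{theorem}[Gabai {\cite[Theorem~4.2]{Gabai}}; see also
{\cite[Theorem~8.2]{Decomp}}]
\label{thm:Gabai}
A connected taut sutured manifold $(M_0,\gamma_0)$ admits a sequence of
decompositions
$$(M_0,\gamma_0)\decomp{S_1}(M_1,\gamma_1)\decomp{S_2}\cdots
\decomp{S_n}(M_n,\gamma_n)$$
ending in a product $(R\times[0,1],\partial R\times\{1/2\})$. Each $S_j$
is connected and has non-empty boundary. For each component $V$ of
$R_\pm(\gamma_{j-1})$, the components of $\partial S_j$ contained in $V$
form a family of parallel, coherently oriented, non-separating curves,
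together with curves parallel to the sutures and oriented like them.
Either kind may be absent.
\end{theorem}

The curves of the second kind are those which lie in the annular sutures
in Gabai's formulation. Pushing them to one side does not change the
decomposition.

\begin{lemma}[compare {\cite[Lemma~4.5]{Decomp}}]
\label{lemma:Good}
The surfaces in Theorem~\ref{thm:Gabai} can be taken to be good.
\end{lemma}

\begin{proof}
We treat the surfaces in order, so that at each stage $R_\pm$ have no
closed components. Let $C$ be a component of $\partial S$ contained in a
component $V$ of $R_\pm$. After cutting, $V$ merges with $S_\pm$ on one
side of $C$, which we call the {\em smooth side}. On the other side there
is a new suture.

Suppose a path in $V$ leaves $C$ on its smooth side and reaches $\gamma$
without meeting a closed component of $\partial S\cap V$ again. If it runs
into an arc of $\partial S\cap V$, divert it alongside that arc to
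$\gamma$. Now drag $C$ along the path and a little past $\gamma$. With $S$
held fixed, this amounts to extending a thin tongue of $R_\mp$ along the
path and just across $C$. In $M'$, the tip of the tongue merges with
$S_\mp$ and the rest is still a tongue. So $\gamma'$ changes only by an
isotopy, and $C$ now meets $\gamma$.

A curve parallel to a suture and oriented like it has its smooth side
facing that suture. These curves can therefore be treated one at a time,
beginning with the nearest. The remaining family in $V$ is then treated
one curve at a time, beginning with the curve whose smooth side faces away
from the others. The required path exists because the curves are parallel
and non-separating, and $\partial V\neq\emptyset$.
\end{proof}

\subsection{Heegaard diagrams}

A {\em diagram} $(\Sigma,\alphas,\betas)$ is a compact oriented surface
without closed components, together with two transverse systems of
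disjoint circles in its interior. Choose a continuous function
$\rho\geq 0$ on $\Sigma$ which vanishes exactly on $\partial\Sigma$, and
form
$$\Sigma_\rho=\{(p,t)\in\Sigma\times\R\mid 0\leq t\leq\rho(p)\}.$$
Call $\{t=0\}$ the {\em floor} and $\{t=\rho(p)\}$ the {\em roof}. The
sutured manifold described by the diagram is obtained by attaching
two-handles along $\alphas$ in the floor and along $\betas$ in the roof.
The surgered floor is $R_-$, the surgered roof is $R_+$, and
$\gamma=\partial\Sigma$. Rescaling the vertical intervals shows that the
choice of $\rho$ is immaterial.

A {\em generator} is a subset of $\alphas\cap\betas$ with exactly one
point on each circle. A {\em region} is a component of
$\Sigma-\alphas-\betas$. A {\em domain} $D$ is an integer-valued function
on the regions which vanishes on those meeting $\partial\Sigma$. Regard
$D$ as a two-chain, and let $\partial_\alpha D$ be the part of its
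boundary lying in $\alphas$. We say that $D$ {\em connects} $\x$ to $\y$
if $\partial(\partial_\alpha D)=\y-\x$. This condition involves only the
four values of $D$ around each point of $\alphas\cap\betas$.

\begin{defn}
A generator $\x$ is {\em isolated} if $D=0$ is the only domain $D\geq 0$
which connects $\x$ to some generator $\y$, or connects some generator
$\y$ to $\x$. We allow $\y=\x$.
\end{defn}

The case $\y=\x$ says that every non-zero periodic domain takes both
signs, so a diagram with an isolated generator is {\em admissible}. In
such a diagram,
\begin{equation}
\label{eq:Balanced}
\text{every component of $\Sigma-\alphas$ and of $\Sigma-\betas$ meets
$\partial\Sigma$,}
\end{equation}
since otherwise its indicator function would connect $\x$ to itself.

\subsection{Link Floer homology and relative $\SpinC$ structures}

Make $X$ a sutured manifold by taking two oppositely oriented meridians on
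each boundary torus. Capping off a diagram for $X$ with disks containing
basepoints gives a $2\ell$-pointed diagram for $L$. Its link Floer complex
is the sutured Floer complex of $X$, by~\cite[Proposition~9.2]{Sutured}.
We use the following basic facts from~\cite{Links} and~\cite{Sutured}.

\begin{enumerate}
\item[(F1)] The complex of an admissible diagram has the generators as a
basis. A generator $\y$ can appear in $\partial\x$ only if some non-zero
domain $D\geq 0$ connects $\x$ to $\y$.

\item[(F2)] The field $\partial/\partial t$ extends to a gradient-like
field on $X$ with one zero in each handle. The trajectories through the
points of a generator $\x$ form a one-chain $\Gamma_\x$ which pairs off
the zeros. Cancelling the zeros near $\Gamma_\x$ gives a nowhere vanishing
field $v_\x$, which represents a relative $\SpinC$ structure $\spinc(\x)$.
The complex splits according to $\spinc(\x)$, and the homology
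$\SFH(X,\spinc)$ of each summand is independent of the diagram.

\item[(F3)] Let $\HGrading(\x)\in\HH$ be the grading of $\x$. Then, with
signs that depend only on conventions,
$$\spinc(\x)-\spinc(\y)=\pm\PD[\Gamma_\x-\Gamma_\y],\qquad
\HGrading(\x)-\HGrading(\y)=\pm[\Gamma_\x-\Gamma_\y].$$
The additive constant in $\HGrading$ is the one which makes the support
symmetric.

\item[(F4)] For a split union, $\HFLa(L'\sqcup L'')\cong
\HFLa(L')\otimes\HFLa(L'')\otimes\Field^2$ as $\HH$-graded spaces, with
$\Field^2$ in grading zero.
\end{enumerate}

Fact (F4) is the connected sum formula~\cite[Proposition~9.15]{Sutured}.
To see the gradings, tube together two diagrams near their boundaries, and
put on the tube one $\alpha$-circle and one $\beta$-circle meeting twice.
The complex is a tensor product, whose extra factor has two generators
joined by two cancelling bigons.

Foliate $\partial X$ by meridians so that the sutures are leaves, and let
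$m$ be a nowhere zero field tangent to the leaves. A field $v$
representing a relative $\SpinC$ structure $\spinc$ is transverse to the
interiors of $R_\pm$, and it is not tangent to $\gamma$. Thus $m$ gives a
nowhere zero section of the oriented plane bundle $TX/\langle v\rangle$
over $\partial X$, whose homotopy class does not depend on the choices.
Let $c_1(\spinc)\in H^2(X,\partial X)$ be the Euler class relative to this
section. As usual, $c_1(\spinc)-c_1(\spinc')=2(\spinc-\spinc')$.

For $h\in H^1(X;\Z)$, set
$$I(h)=\{\langle c_1(\spinc),\PD[h]\rangle\mid\SFH(X,\spinc)\neq 0\}.$$
By (F3), this set is a translate of the image of the support under
$s\mapsto\pm 2\langle s,h\rangle$. The support is symmetric, so
\begin{equation}
\label{eq:Width}
\max I(h)-\min I(h)=4y(h).
\end{equation}

\section{Proof of Theorem~\ref{thm:Isolated}}
\label{sec:Isolated}

The following is a version of~\cite[Definition~4.3]{Decomp}.

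\begin{defn}
Let $S\subset M$ be a good surface. A diagram for $(M,\gamma)$ is {\em
adapted} to $S$ if $S\subset\Sigma_\rho$ is the graph of a function on a
subsurface $P\subset\Sigma$, co-oriented upward. We identify $P$ with $S$
by projection, and require that $A\cap\betas=\emptyset$ and
$B\cap\alphas=\emptyset$, and that $P$ meet $\partial\Sigma$ exactly in
its vertices, where it has convex corners.
\end{defn}

Theorem~\ref{thm:Isolated} follows by induction from the next statement.

\begin{prop}
\label{prop:Step}
Let $(M,\gamma)\decomp{S}(M',\gamma')$ be a decomposition along a good
surface. If $(M',\gamma')$ has a diagram with an isolated generator, then
$(M,\gamma)$ has a diagram adapted to $S$ with an isolated generator
disjoint from $P$.
\end{prop}

We construct the diagram in three lemmas. Let $(\Sigma',\alphas',\betas')$
be the given diagram for $M'$, and let $\x$ be its isolated generator.

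\begin{lemma}
\label{lemma:Separate}
After stabilizing the diagram, we can assume that there are disjoint
subsurfaces $P_+\subset\Sigma'-\betas'$ and $P_-\subset\Sigma'-\alphas'$
such that $S_+$ is the part of the roof over $P_+$ and $S_-$ is the part
of the floor over $P_-$. The generator $\x$ remains isolated.
\end{lemma}

\begin{proof}
Let $G_+\subset S_+$ be the union of $B_+$ with the cores of the
one-handles of $S_+$ relative to $B_+$. By~\eqref{eq:OnSuture}, an isotopy
of $R'_+$ fixing $\gamma'$ shrinks $S_+$ into any given neighborhood of
$G_+$. Define $G_-\subset S_-$ in the same way from $A_-$. These isotopies
extend over $M'$, so it suffices to put the two graphs in the required
position.

The surface $R'_+$ is obtained from $\Sigma'$ by replacing a neighborhood
of $\betas'$ with disks. Pushing $G_+$ off these disks, we can regard it
as a subset of $\Sigma'-\betas'$. Similarly,
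$G_-\subset\Sigma'-\alphas'$. The subsets $B_+$ and $A_-$ of
$\partial\Sigma'$ are disjoint. So, after a perturbation, $G_+$ and $G_-$
meet in finitely many transverse crossings in the interior of $\Sigma'$.
None of these lies on $\alphas'$ or $\betas'$.

Stabilize at each crossing. That is, replace a small disk around it by a
punctured torus $T$ carrying new circles $\alpha_0$ and $\beta_0$ which
meet once. View $T$ as a disk with two bands, with $\alpha_0$ running over
one and $\beta_0$ over the other. The co-cores of the bands are disjoint
arcs whose ends alternate around $\partial T$. Route $G_+$ along the
co-core which misses $\beta_0$, and $G_-$ along the one which misses
$\alpha_0$. This removes the crossing. Surgery on $T$ along either circle
gives a disk, so the isotopy classes of $G_\pm$ in $R'_\pm$ are unchanged.

Each generator acquires the point $\alpha_0\cap\beta_0$. Since
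$T-\alpha_0-\beta_0$ is connected, the regions, and the domains connecting
any two generators, correspond to the old ones. Hence $\x$ remains
isolated.
\end{proof}

Both $P_+$ and $P_-$ are copies of $S$. Identify them to form a surface
$\Sigma$, and let $P$ be their common image. By~\eqref{eq:OnSuture},
$$P_+\cap\partial\Sigma'=B_+\qquad\text{and}\qquad
P_-\cap\partial\Sigma'=A_-.$$
Thus $\Sigma$ is obtained by deleting $P_+$ and $P_-$ and sewing in one
copy of $S$ along $A_+$ and $B_-$. Since $\alphas'$ misses $P_-$ and
$\betas'$ misses $P_+$, they descend to systems of disjoint circles
$\alphas$ and $\betas$ in $\Sigma$. The first crosses $\partial P$ only in
$A$, and the second only in $B$. The points of $\alphas'\cap\betas'$ are
exactly the points of $\alphas\cap\betas$ outside $P$. So the generators
of the old diagram are exactly the generators of the new one which are
disjoint from $P$.

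\begin{lemma}
\label{lemma:Glue}
$(\Sigma,\alphas,\betas)$ is a diagram for $(M,\gamma)$ adapted to $S$.
\end{lemma}

\begin{proof}
Let $\rho'$ be the height function used for $\Sigma'$. For $p\in P$, let
$p_\pm\in P_\pm$ be its two preimages. Put
$\rho(p)=\rho'(p_+)+\rho'(p_-)$ on $P$, and $\rho=\rho'$ elsewhere. We
have $\rho'(p_-)=0$ for $p\in A$ and $\rho'(p_+)=0$ for $p\in B$. Hence
$\rho$ is continuous and vanishes exactly on $\partial\Sigma$.

We recover $M$ from $M'$ by gluing $S_+$ to $S_-$. This stacks the
interval over $p_-$ on top of the interval over $p_+$, and so turns
$\Sigma'_{\rho'}$ into $\Sigma_\rho$. What is left of the old floor and
roof becomes the new floor and roof, with the handles attached along
$\alphas$ and $\betas$. The surface $S$ becomes the graph of
$p\mapsto\rho'(p_+)$.
\end{proof}

We are still free to isotope $\alphas$ in the interior of $P$. Such an
isotopy lifts to $P_+$, which misses $\betas'$. It therefore changes
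$(\Sigma',\alphas',\betas')$ only by a diffeomorphism, and preserves
everything arranged so far.

\begin{lemma}
\label{lemma:Fingers}
After an isotopy of $\alphas$ in the interior of $P$, the following holds.
If a domain $D\geq 0$ connects two generators disjoint from $P$, then
$$D|_P=f+g,$$
where $f$ is locally constant on $P-\alphas$ and vanishes on $B$, and $g$
is locally constant on $P-\betas$ and vanishes on $A$.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_k$ be the cores of the one-handles of $P$ relative to
$B$, oriented arbitrarily. They are disjoint arcs which generate
$H_1(P,B)$. Slide their endpoints along $B$ until each lies in a region
containing a vertex. Every domain then vanishes at these endpoints. Let
$\bar c_j$ be a parallel copy of $c_j$ with the opposite orientation.

Along each of these $2k$ disjoint arcs, push the strands of $\alphas$
which cross it back toward its initial point, until {\em all its crossings
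with $\alphas$ precede all its crossings with $\betas$}. These finger
moves are the required isotopy.

Now let $D$ be as in the statement. For a generic path $c$ in $P$, let
$J(c)$ be the sum of the jumps of $D$ at the points where $c$ crosses
$\alphas$. Up to an overall sign, this is the intersection number of $c$
with $\partial_\alpha D$. The two generators miss $P$, so
$\partial_\alpha D\cap P$ is a relative cycle in $(P,A)$. Hence $J$
defines a homomorphism $H_1(P,B)\to\Z$.

If $c$ is one of our $2k$ arcs, then $J(c)$ is the value of $D$ at a point
of $c$ after the crossings with $\alphas$ and before those with $\betas$.
Therefore
$$J(c_j)\geq 0\qquad\text{and}\qquad -J(c_j)=J(\bar c_j)\geq 0.$$
So $J$ vanishes on $H_1(P,B)$.

We can now define $f(p)=J(c)$, where $c$ is any path in $P$ from $B$ to
$p$. This function is locally constant on $P-\alphas$ and vanishes on $B$.
The difference $g=D-f$ does not jump across $\alphas$, so it is locally
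constant on $P-\betas$. In particular it is constant on each edge of $A$.
That constant is zero, because $D$ and $f$ both vanish at the vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Step}]
We show that $\x$ is isolated in the diagram just constructed. Let
$D\geq 0$ connect $\x$ to $\y$, or $\y$ to $\x$.

First, $\y$ is disjoint from $P$. Indeed, $\partial_\alpha D$ can cross
$\partial P$ only in $A$. Along an edge of $A$, the function $D$ jumps
only at $\alphas$ and vanishes at both ends. So $\partial_\alpha D$ has
intersection number zero with each edge, and its boundary $\pm(\y-\x)$ has
total weight zero in $P$. This says that $|\y\cap P|=|\x\cap P|=0$.

Write $D|_P=f+g$ as in Lemma~\ref{lemma:Fingers}. Every component of
$P-\alphas$ meets $\partial P$, since otherwise its copy in $P_+$ would
violate~\eqref{eq:Balanced} for $\Sigma'$. As $f=0$ on $B$ and
$f=D\geq 0$ on $A$, it follows that $f\geq 0$. In the same way, $g\geq 0$.

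Define a function on $\Sigma'-\alphas'-\betas'$ by
$$D'=\begin{cases}
f&\text{on $P_+$,}\\
g&\text{on $P_-$,}\\
D&\text{elsewhere.}
\end{cases}$$
It does not jump across $A_+$ or $B_-$, because $f=D$ on $A$ and $g=D$ on
$B$. It vanishes on $\partial\Sigma'$, which consists of $B_+$, $A_-$, and
pieces of $\partial\Sigma$. It agrees with $D$ near every point of
$\alphas'\cap\betas'$. Thus $D'$ is a non-negative domain in $\Sigma'$
connecting the same two generators. Since $\x$ is isolated there, $D'=0$,
and hence $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Isolated}]
Taking disjoint unions, we may assume that the manifold is connected. By
Theorem~\ref{thm:Gabai} and Lemma~\ref{lemma:Good}, it decomposes along
good surfaces into a product $R\times[0,1]$, where $R$ has no closed
components. The product has the diagram $(R,\emptyset,\emptyset)$. Its
only generator is the empty set and its only domain is zero, so this
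generator is isolated. Now apply Proposition~\ref{prop:Step} to each
decomposition, from the last to the first.
\end{proof}

\section{Proof of Theorem~\ref{thm:Norm}}
\label{sec:Norm}

It remains to apply Proposition~\ref{prop:Step} to a norm-minimizing
surface and to compute the grading of the resulting generator. In the next
two lemmas, $L$ is non-split and is not the unknot, so that $X$ is
irreducible and $\partial X$ is incompressible. We fix $h\in H^1(X;\Z)$
such that each $p_i=\langle h,\mu_i\rangle$ is non-zero, and put
$$N=x(\PD[h])+\sum_{i=1}^{\ell}|p_i|>0.$$

\begin{lemma}
\label{lemma:Surface}
The class $\PD[h]$ is represented by a good surface $S$ with
$\chi(S)=-x(\PD[h])$ and with $2\sum_i|p_i|$ vertices, such that
$\partial S$ is transverse to $m$ and decomposing $X$ along $S$ gives a
taut sutured manifold.
\end{lemma}

\begin{proof}
Start with a representative minimizing $\chi_-$. Cap off its inessential
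boundary circles, innermost first. No disk components remain, since
$\partial X$ is incompressible. Next, join adjacent, oppositely oriented
boundary circles by annuli. Finally, discard the closed components; they
are null-homologous in $(X,\partial X)$, because the boundary tori
generate $H_2(X)$. None of these steps increases $\chi_-$.

The resulting surface $S$ has $\chi(S)=-x(\PD[h])$. On the $i^{th}$ torus,
$\partial S$ consists of coherently oriented parallel curves, which meet
$\mu_i$ algebraically $p_i\neq 0$ times. We can therefore make
$\partial S$ transverse to $m$. Then $S$ is good and has $2\sum_i|p_i|$
vertices. It is also incompressible: a compression would create neither a
disk nor a sphere, and so would lower $\chi_-$.

Let $(X',\gamma')$ be the result of the decomposition. Cutting
$\partial X$ along $\partial S$ gives annuli, each running from $S_+$ to
$S_-$. The old sutures divide these into rectangles, which are attached
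alternately to $S_+$ and to $S_-$. So $\gamma'$ is isotopic to the cores
of the annuli, and $R'_\pm$ is isotopic to $S_\pm$. In particular $R'_\pm$
is incompressible. A sphere in $X'$ bounds a ball in $X$, and this ball
misses $S$ because every component of $S$ reaches $\partial X$. Hence $X'$
is irreducible. Lastly, a surface homologous to $R'_+\sqcup R'_-$ in
$(X',\nbd{\gamma'})$ represents $2\,\PD[h]$ in $X$. It therefore has
$\chi_-\geq 2x(\PD[h])=\chi_-(R'_+\sqcup R'_-)$.
\end{proof}

The first part of the next proof is a special case
of~\cite[Lemmas~3.9 and~3.10]{Decomp}.

\begin{lemma}
\label{lemma:Extreme}
The number $-N$ is either the minimum or the maximum of $I(h)$.
\end{lemma}

\begin{proof}
Take $S$ as in Lemma~\ref{lemma:Surface}. By Theorem~\ref{thm:Isolated}
and Proposition~\ref{prop:Step}, $X$ has a diagram adapted to $S$ with an
isolated generator $\x$ disjoint from $P$. This diagram is admissible, and
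$\SFH(X,\spinc(\x))\neq 0$ by (F1).

Since $\x$ misses $P$, the trajectories $\Gamma_\x$ miss $S$. So
$v_\x=\partial/\partial t$ along $S$, and vertical projection identifies
the restriction of $TX/\langle v_\x\rangle$ to $S$ with $TP$, preserving
orientations. The section $m$ projects to a field along $\partial P$ which
is transverse to every edge. At a vertex this field is tangent to
$\partial\Sigma$, so it points into $P$ across one adjacent edge and out
of $P$ across the other. When we round the convex corner, the field
therefore makes a negative half-turn relative to the tangent of
$\partial P$. By the Poincar\'e--Hopf theorem,
$$\langle c_1(\spinc(\x)),[S]\rangle
=\chi(P)-\tfrac12\,\#\{\text{vertices}\}
=\chi(S)-\sum_{i=1}^{\ell}|p_i|=-N.$$
Thus $-N\in I(h)$.

For any generator $\y$, the chain $\Gamma_\y$ crosses $S$ once,
positively, for each point of $\y\cap P$. By (F3),
$$\langle c_1(\spinc(\y)),[S]\rangle=-N\pm 2\,|\y\cap P|,$$
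with a sign that does not depend on $\y$. So $I(h)$ lies on one side of
$-N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Norm}]
Suppose first that $L$ is non-split, and let $h$ be integral with every
$p_i\neq 0$. Apply Lemma~\ref{lemma:Extreme} to $h$ and to $-h$. Since
$I(-h)=-I(h)$, both $-N$ and $N$ are extreme values of $I(h)$. As $N>0$,
they are its minimum and maximum. Equation~\eqref{eq:Width} gives
$2y(h)=N$, which is the desired formula. Both sides of the formula are
continuous and positively homogeneous in $h$, and the positive multiples
of the classes just treated are dense. So the formula holds on all of
$H^1(S^3-L;\R)$.

In general, $L$ is a split union of non-split links, none of which is the
unknot. It suffices to check that each term of the formula is additive
under split union. This is clear for $\sum_i|\langle h,\mu_i\rangle|$. For
$y$, it follows from (F4) and the symmetry of the supports. For $x$, note
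that representatives in the two exteriors can be made disjoint in $X$.
Conversely, any surface in $X$ can be surgered off a splitting sphere
without changing its homology class or increasing $\chi_-$.
\end{proof}

\begin{remark}
If the surface $S$ of Lemma~\ref{lemma:Surface} is the fiber of a
fibration of $X$, then $X'$ is a product, and we may start from a diagram
for $X'$ with no circles. The diagram for $X$ then has exactly one
generator disjoint from $P$. It follows that the sum of the groups
$\HFLa(L,s)$ with $\langle s,h\rangle=y(h)$ is one-dimensional; compare
the result on fibered faces in~\cite{OSzNorm}.
\end{remark}

\end{document}
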